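\documentclass{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\def\sn{\mathop{\rm sn}\nolimits}
\def\cn{\mathop{\rm cn}\nolimits}
\def\dn{\mathop{\rm dn}\nolimits}
\def\W{\mathcal{W}}
\numberwithin{equation}{section}

\title{The Integrability of Poincar\'e Invariant Mechanical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An $N$-particle system of Ruijsenaars--Schneider form is Poincar\'e invariant when
\begin{equation*}
\sum_{i=1}^{N}\frac{\partial}{\partial x_i}\prod_{j\neq i}f(x_i-x_j)=0 .
\end{equation*}
For even $N$, Byatt-Smith and Braden found three elliptic solutions besides the Weierstrass function, and left open whether the resulting systems are integrable. We prove that they are, both classically and quantum mechanically. We give $N$ explicit commuting Hamiltonians and a Lax pair with spectral parameter. It follows that every system in their classification is completely integrable.
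\end{abstract}

\begin{flushleft}
\textbf{2020 AMS Subject Classification}: Primary 37J35 81R12 39B32 33E05
\end{flushleft}

\begin{flushleft}
\textbf{Key Words}: Functional Equation, Integrability, Difference Operators
\end{flushleft}

\section{Introduction}

For an even function $f=F^2$, the functional equation
\begin{equation}
\sum_{i=1}^{N}\frac{\partial}{\partial x_i}\prod_{j\neq i}f(x_{ij})=0,
\qquad x_{ij}=x_i-x_j,\qquad N\geq3,
\label{fe}
\end{equation}
is the condition for the three functions
\begin{equation}
H=\sum_{i=1}^N\cosh p_i\prod_{j\neq i}F(x_{ij}),\qquad
P=\sum_{i=1}^N\sinh p_i\prod_{j\neq i}F(x_{ij}),\qquad
B=-\sum_{i=1}^N x_i
\label{HPB}
\end{equation}
to obey the Poincar\'e relations $\{H,B\}=P$, $\{P,B\}=H$, $\{H,P\}=0$, where $\{x_i,p_j\}=\delta_{ij}$. Ruijsenaars and Schneider \cite{RS} found the solution $f=\alpha\wp+\beta$. Its systems turned out to be completely integrable, and they remain so after quantisation \cite{R}. One is led to ask whether Poincar\'e invariance by itself forces a system of the form (\ref{HPB}) to be integrable.

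Byatt-Smith and Braden \cite[Theorem 1]{BSB} classified the even solutions of (\ref{fe}) in the following class, which we call $\mathcal A$. The function $f$ is meromorphic, and either its only real singularity is a double pole at $0$, or it has a real period and its only real singularities are double poles at the multiples of that period. For odd $N$ the solutions are $\alpha\wp+\beta$ and its degenerations. For even $N$ one must add, up to a rescaling of $x$ and $f$, the three functions
\begin{equation}
f(x)=\frac{\theta_a(x)\,\theta_b(x)}{\theta_1(x)^2},\qquad \{a,b,c\}=\{2,3,4\},
\label{f}
\end{equation}
and their degenerations. In Jacobi's notation these are $\dn/\sn^2$, $\cn/\sn^2$ and $\cn\dn/\sn^2$. We call them \emph{exceptional}.

The integrability of the exceptional systems was examined in the companion letter \cite{BBS}. There the integrals of Ruijsenaars and Schneider were shown not to commute, three commuting functions were noted for $N=4$, and no quantum version was found. The authors did not exclude other integrals, but took their models to suggest that Poincar\'e invariance and integrability are distinct requirements. To our knowledge the question has remained open. We show here that the exceptional systems are integrable after all. The missing integrals have degrees $4,8,12,\dots$ in the $e^{p_i}$.

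Fix $f$ as in (\ref{f}), with either ordering of $a$ and $b$. We work where all the $f(x_{ij})$ are finite and nonzero, with local square roots $F(x_{ij})=F(x_{ji})$. For $I\subseteq\{1,\dots,N\}$ let $x_I=(x_i)_{i\in I}$.

\begin{defn}
For two lists $x,w$ of the same length $k\geq0$ put
\begin{equation}
R(x\,|\,w)=\theta_a(0)^k\,\frac{\theta_b\big(\sum_i (x_i-w_i)\big)}{\theta_b(0)}\,
\frac{\prod_{i<j}\theta_a(x_i-x_j)\,\theta_a(w_i-w_j)}{\prod_{i,j}\theta_a(x_i-w_j)} .
\label{R0}
\end{equation}
With $Y_I=\prod_{i\in I}e^{p_i}\prod_{i\in I,\,j\notin I}F(x_{ij})$, define
\begin{equation}
S_k=\sum_{|I|=k}Y_I,\qquad
K_k=\sum_{|I|=|J|=k}R(x_{I\setminus J}\,|\,x_{J\setminus I})\,Y_IY_J .
\label{SK}
\end{equation}
\end{defn}

The $S_k$ are the usual light-cone quantities. The function $K_k$ is $S_k^2$ with its cross terms reweighted.

\begin{thm}\label{classical}
For every $N\geq2$, each of the two lists
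\begin{equation}
S_1,\ K_2,\ S_3,\ K_4,\ \dots\qquad\text{and}\qquad K_1,\ S_2,\ K_3,\ S_4,\ \dots,
\label{lists}
\end{equation}
continued up to the index $N$, consists of $N$ functionally independent functions in involution. If $N$ is even, the members of the first list Poisson commute with $H$ and $P$.
\end{thm}

The degenerate cases $\cos x/\sin^2x$ and $\cosh x/\sinh^2x$ follow by taking limits. Together with the results of \cite{RS,R,BSB} recalled above, this answers the question we began with.

\begin{cor}\label{main}
If $f\in\mathcal A$ is even and the system (\ref{HPB}) is Poincar\'e invariant, then it is completely integrable.
\end{cor}

Theorem \ref{classical} will be deduced from its quantum version. Let $T_i$ be the shift $x_i\mapsto x_i+2\eta$, and put
\begin{equation}
f_\eta(x)=\frac{\theta_a(x+\eta)\,\theta_b(x+\eta)}{\theta_1(x)\,\theta_1(x+2\eta)},\qquad
\widehat Y_I=\prod_{i\in I,\,j\notin I}f_\eta(x_{ij})^{1/2}\prod_{i\in I}T_i .
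\label{Yhat}
\end{equation}
We have $f_\eta(-x)=f_\eta(x-2\eta)$, and we choose the square roots to respect this identity. Define
\begin{equation}
\widehat S_k=\sum_{|I|=k}\widehat Y_I,\qquad
\widehat K_k=\sum_{|I|=|J|=k}R^\eta(x_{I\setminus J}\,|\,x_{J\setminus I}-2\eta)\,\widehat Y_I\widehat Y_J .
\label{SKhat}
\end{equation}
Here $R^\eta$ is the explicit deformation (\ref{Reta}) of $R$, and $2\eta$ is subtracted from every entry of the second list. We call $\eta$ \emph{generic} if no positive integer multiple of it lies in the period lattice.

\begin{thm}\label{quantum}
For every $N\geq2$ and generic $\eta$, each of the two lists
$$\widehat S_1,\ \widehat K_2,\ \widehat S_3,\ \widehat K_4,\ \dots\qquad\text{and}\qquad
\widehat K_1,\ \widehat S_2,\ \widehat K_3,\ \widehat S_4,\ \dots$$
consists of $N$ commuting, algebraically independent difference operators. If $N$ is even, the members of the first list commute with
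$$\widehat H=\tfrac12(\widehat S_1+\widehat S_N^{-1}\widehat S_{N-1}),\qquad
\widehat P=\tfrac12(\widehat S_1-\widehat S_N^{-1}\widehat S_{N-1}),$$
and, writing $2\eta=-i\hbar$,
$$[\widehat H,B]=i\hbar\widehat P,\qquad[\widehat P,B]=i\hbar\widehat H,\qquad[\widehat H,\widehat P]=0 .$$
\end{thm}

The plan is as follows. In \S2 we look at the simplest new integral and relate our methods to earlier work. The weights $R^\eta$ are constructed in \S3. The main step is in \S4, where we show that two algebras of theta functions are commutative because all their elements are even. We represent these algebras by difference operators in \S5, which proves Theorem \ref{quantum}, and pass to the classical limit in \S6. A Lax pair is given in \S7. The classification of \cite{BSB} is used only for Corollary \ref{main}.

\section{The Exceptional Systems}

Put $u_i=e^{p_i}\prod_{j\neq i}F(x_{ij})$ and $v_i=e^{-p_i}\prod_{j\neq i}F(x_{ij})$. Then $S_1=\sum u_i$, $S_N=e^{p_1+\dots+p_N}$ and $K_N=S_N^2$. Moreover
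\begin{equation}
H=\tfrac12(S_1+S_{-1}),\qquad P=\tfrac12(S_1-S_{-1}),\qquad S_{-1}=\sum_iv_i=S_{N-1}/S_N .
\label{lightcone}
\end{equation}
The function $S_1$ generates the flow
\begin{equation}
\dot x_i=u_i,\qquad \dot u_i=-\sum_{j\neq i}u_iu_j\,\frac{f'(x_{ij})}{f(x_{ij})} .
\label{eom}
\end{equation}
Theorem \ref{classical} shows that this flow is integrable for all $N$, and it accounts for the parity condition found in \cite{BSB}: the functions $S_1$ and $S_{N-1}$ belong to the same list exactly when $N$ is even. For $N=4$ the integral that was lacking in \cite{BBS} is $K_2$.

For odd $N$ one of the new integrals can be checked by hand. Let $r(x)=\theta_a(0)\theta_b(x)/(\theta_b(0)\theta_a(x))$, so that $K_{N-1}/S_N^2=\sum_{i,j}r(x_{ij})v_iv_j$. With $W_i=\prod_{j\neq i}f(x_{ij})$ we have $\{v_i,S_1\}=\partial_iW_i$, and hence
$$\{K_{N-1}/S_N^2,\,S_1\}=2\sum_j v_j\Big(\partial_jW_j+\sum_{i\neq j}\partial_i\big(r(x_{ij})W_i\big)\Big).$$
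Up to a constant factor, the bracket is the sum of the residues of $r(z-x_j)\prod_lf(z-x_l)$ in a period cell. For odd $N$ this function of $z$ is elliptic, so the sum vanishes.

The search for quantum models in \cite{BBS}, continued in \cite{BSB2}, started from Ruijsenaars' ansatz. In our notation that ansatz has $h(x)h(-x-2\eta)$ in place of $f_\eta(x)$, with a fixed function $h$. The numerator of (\ref{Yhat}) is evaluated at the midpoint $x+\eta$ and has no such factorisation. Our operators therefore lie outside the scope of the uniqueness results of those papers.

Several of our tools are borrowed. Shuffle algebras of theta functions, wheel conditions and their representation by difference operators are due to Feigin and Odesskii \cite{FO1,FO2}. Restriction to strings of variables is a standard device in that theory, and the commutative algebra underlying Ruijsenaars' operators is studied in \cite{FHHSY}. Deducing commutativity from an anti-automorphism is Gelfand's trick. Up to normalisation, $R^\eta$ is an elliptic weight function of Tarasov and Varchenko \cite{TV}, identified in \cite{Ro,PRS} with the domain wall partition function of the elliptic solid-on-solid model. Finally, the Lax pair of \S7 was suggested by the Ruijsenaars chain of Zabrodin and Zotov \cite{ZZ}, on letting the positions at successive sites differ alternately by two half-periods. (For the quantum chain see \cite{AH}.) We prove below what we need from these sources.

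\section{The Weights}

We use the theta functions of \cite{WW}, and write
$$\theta=\theta_1,\qquad \rho=\theta_a\theta_b,\qquad \Lambda=\pi\mathbb Z+\pi\tau\mathbb Z .$$
For $d=2,3,4$ the function $\theta_d$ is even, and has simple zeros on $\omega_d+\Lambda$. The $\omega_d$ are the three half-periods. We say that $h$ has \emph{character} $\psi:\Lambda\to\{\pm1\}$ if $h(x+\omega)=\psi(\omega)h(x)$ for $\omega\in\Lambda$. The quotients $\theta_d/\theta$ have the three nontrivial characters, and the product of any two of these is the third. Thus $f=\rho/\theta^2$ and $\theta_c/\theta$ have the same character, which we call $\chi$.

More generally, we say that $h$ has \emph{type} $\delta$ if it has the same multipliers under $\Lambda$ as $\theta_c(x+\delta)/\theta(x)$. Type $0$ means character $\chi$. Multiplication by $\theta(x+\alpha)/\theta(x+\beta)$ adds $\alpha-\beta$ to the type. Put $\gamma=\omega_a+\eta$.

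\begin{lem}\label{abel}
Let the $2k$ points $w_j$, $w_j+\gamma$ $(1\leq j\leq k)$ be distinct modulo $\Lambda$. Suppose that $h$ has type $\delta$, vanishes at each $w_j$, and is holomorphic apart from at most simple poles on the sets $w_j+\gamma+\Lambda$. If $\theta_c(k\gamma-\delta)\neq0$, then $h=0$.
\end{lem}

\noindent{\bf Proof:} Otherwise $h(x)\theta(x)/\theta_c(x+\delta)$ is a nonzero elliptic function. So $h$ has as many zeros as poles in a cell, and these are exactly the points listed. Abel's theorem gives $-k\gamma\equiv\omega_c-\delta$ modulo $\Lambda$, a contradiction. \hfill$\Box$

\medskip
We assume that $\theta(\gamma)\neq0$ and that $\theta_c(j\gamma)\neq0$ for $1\leq j\leq k$. This holds for generic $\eta$. It also holds for $\eta$ near $0$, since no multiple of $\omega_a$ is congruent to $\omega_c$. Set
$$t(x)=\frac{\theta(x)}{\theta(x-\gamma)},\qquad
\phi_j(x)=\frac{\theta(\gamma)\,\theta_c(x-j\gamma)}{\theta_c(j\gamma)\,\theta(\gamma-x)},$$
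so that $t(0)=0$ and $\phi_j(0)=1$. For lists of length $k$ define
\begin{equation}
R^\eta(x\,|\,w)=\sum_{\sigma}\ \prod_{j=1}^k\Big(\phi_j(x_j-w_{\sigma(j)})
\prod_{i<j}\frac{t(x_j-w_{\sigma(i)})}{t(w_{\sigma(j)}-w_{\sigma(i)})}\Big),
\label{Reta}
\end{equation}
where $\sigma$ runs over the permutations of $1,\dots,k$. For $k=0$ we have $R^\eta=1$.

\begin{lem}\label{weights}
The functions $R^\eta$ have the following properties, which together with $R^\eta=1$ for $k=0$ determine them.
\begin{enumerate}
\item[(a)] $R^\eta$ is symmetric in the $x_i$ and symmetric in the $w_i$.
\item[(b)] $R^\eta$ has character $\chi$ in every variable, and $R^\eta\prod_{i,j}\theta_a(x_i-w_j-\eta)$ is entire.
\item[(c)] At $x_k=w_k$ it reduces to $R^\eta(x_1,\dots,x_{k-1}\,|\,w_1,\dots,w_{k-1})$.
\end{enumerate}
For $\eta=0$ we have $R^0=R$.
\end{lem}

\noindent{\bf Proof:} The symmetry in $w$ is built in. Consider one term of (\ref{Reta}). In the variable $x_j$, the factor $\phi_j$ has type $-(j-1)\gamma$ and each of the $j-1$ factors $t$ adds $\gamma$. In the variable $w_{\sigma(j)}$, the factor $\phi_j$ has type $(j-1)\gamma$, each of the $j-1$ denominators $t(w_{\sigma(j)}-w_{\sigma(i)})$ adds $-\gamma$, and the quotients $t(x_l-w_{\sigma(j)})/t(w_{\sigma(l)}-w_{\sigma(j)})$ with $l>j$ add $0$. So the type is $0$ in every variable.

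The poles of the term are at most simple, and lie on $x_i-w_j\in\gamma+\Lambda$ and on $w_i-w_j\in\Lambda$. A function symmetric in $w_i$ and $w_j$ cannot have a simple pole along $w_i=w_j$. By quasi-periodicity the sum is regular on the translates of this hyperplane too. This proves (b).

At $x_k=w_k$ the terms with $\sigma(k)\neq k$ contain $t(0)$. In the remaining terms the factor with $j=k$ equals $1$. This proves (c).

To prove the symmetry under $x_j\leftrightarrow x_{j+1}$, pair the terms whose permutations differ by exchanging $\sigma(j)$ and $\sigma(j+1)$. Write $w=w_{\sigma(j)}$ and $w'=w_{\sigma(j+1)}$. The sum of a pair is a factor symmetric in $x_j,x_{j+1}$ times $G(x_j,x_{j+1})$, where
$$G(x,x')=\phi_j(x-w)\,\phi_{j+1}(x'-w')\,\frac{t(x'-w)}{t(w'-w)}+(w\leftrightarrow w').$$
In each of its arguments $G$ has type $-(j-1)\gamma$ and at most simple poles at $w+\gamma$ and $w'+\gamma$. Also $G(w,w')=G(w',w)=1$. Hence $G(x,x')-G(x',x)$ vanishes whenever $x,x'\in\{w,w'\}$. Since $\theta_c((j+1)\gamma)\neq0$, Lemma \ref{abel}, applied first in $x$ and then in $x'$, shows that it vanishes identically. This proves (a).

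By (a) and (c), the values at $x_k=w_1,\dots,w_k$ are fixed by the function of length $k-1$. Uniqueness now follows by induction from Lemma \ref{abel} with $\delta=0$. Finally, (\ref{R0}) satisfies (a) and (c) by inspection. In each variable it is a quotient of $k$ theta functions by $k$ theta functions, in which the shifts of the arguments cancel. Its character is therefore that of $\theta_b/\theta_a$, which is $\chi$. So it satisfies (b) with $\eta=0$. \hfill$\Box$

\section{The Parity Method}

In this section $\eta$ is either generic or zero. The second case will be needed for the Lax pair.

\begin{defn}
For $s\in\mathbb Z/2\mathbb Z$, let $\W^s_k$ be the space of symmetric entire functions $g(x_1,\dots,x_k)$ such that
\begin{enumerate}
\item[(W1)] $g/\prod_{i<j}\rho(x_{ij})$ has character $\chi^s$ in every variable;
\item[(W2)] if $k\geq3$, then $g(y-\eta,\,y+\eta,\,x_3,\dots,x_k)=0$ whenever $\rho(x_3-y)=0$.
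\end{enumerate}
Put $\W^s_0=\mathbb C$ and $\W^s=\bigoplus_k\W^s_k$.
\end{defn}

For $g\in\W^s_k$ and $h\in\W^s_l$ define the product
\begin{equation}
g*h=\sum_{I,J}g(x_I)\,h(x_J)\prod_{i\in I,\,j\in J}\mu(x_{ij}),\qquad
\mu(x)=\frac{\theta(x-2\eta)\,\rho(x+\eta)}{\theta(x)} .
\label{shuffle}
\end{equation}
The sum is over the decompositions $\{1,\dots,k+l\}=I\sqcup J$ with $|I|=k$. This product is plainly associative. The elements that will give our Hamiltonians are
\begin{align}
\epsilon_k&=\prod_{1\leq i<j\leq k}\theta(x_{ij}-2\eta)\,\theta(x_{ij}+2\eta),\label{eps}\\
\kappa_k&=\sum_{I,J}R^\eta(x_I\,|\,x_J-2\eta)\,\epsilon_k(x_I)\,\epsilon_k(x_J)\prod_{i\in I,\,j\in J}\mu(x_{ij}),
\label{kappa}
\end{align}
where in (\ref{kappa}) we sum over $\{1,\dots,2k\}=I\sqcup J$ with $|I|=|J|=k$.

\begin{lem}\label{closed}
Each $\W^s$ is closed under $*$. Moreover $\epsilon_k\in\W_k^{k-1}$ and $\kappa_k\in\W_{2k}^{k}$.
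\end{lem}

For $m\geq1$, the \emph{string} of length $m$ and centre $y$ is the list
$$[y]_m=\big(y-(m-1)\eta,\ y-(m-3)\eta,\ \dots,\ y+(m-1)\eta\big).$$
Let $\W^s_k(m)$ consist of those $g\in\W_k^s$ that vanish whenever $m+1$ of their arguments form a string. This is all of $\W^s_k$ if $m\geq k$, and it is zero if $m=0<k$. Put
$$\Pi_m(x)=\theta\big(x-(m+1)\eta\big)\,\theta\big(x+(m+1)\eta\big)\prod_{n=1}^{m-1}\rho\big(x-(m-2n)\eta\big).$$
Note that $\Pi_m$ is an even function.

\begin{lem}\label{string}
Let $1\leq m\leq k$ and $g\in\W^s_k(m)$. Then there is a unique $g'\in\W^{s+1}_{k-m}(m)$ such that
\begin{equation}
g([y]_m,x_1,\dots,x_{k-m})=g'(x_1,\dots,x_{k-m})\prod_{j=1}^{k-m}\Pi_m(x_j-y).
\label{peel}
\end{equation}
If $sm+k-m$ is odd, then $g'=0$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{closed}:} The function $\mu/\rho$ is elliptic, so each term of (\ref{shuffle}) satisfies (W1). The sum is symmetric, and has at most simple poles on $x_{ij}\in\Lambda$. As in Lemma \ref{weights}, these poles cancel.

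For (W2), let $x_1=y-\eta$, $x_2=y+\eta$ and $\rho(x_3-y)=0$, with the other variables in general position. A term in which $1,2,3$ all lie in $I$, or all in $J$, vanishes by (W2) for $g$ or $h$. For generic $\eta$ we have
$$\mu(x_{21})=\mu(x_{13})=\mu(x_{32})=0,$$
and $\mu$ is finite at the opposite differences. Every other term contains one of these three factors. For $\eta=0$ we have $\mu=\rho$. Every other term then separates $3$ from $1$ or from $2$, and so vanishes too.

The function $\theta(x-2\eta)\theta(x+2\eta)/\rho(x)$ has character $\chi$ and vanishes at $x=\pm2\eta$. This gives the claim for $\epsilon_k$.

Each term of (\ref{kappa}) satisfies (W1) with character $\chi^{k-1}\chi=\chi^k$. The poles of $R^\eta(x_I\,|\,x_J-2\eta)$ are cancelled by the factors $\theta_a(x_{ij}+\eta)$ of $\mu$, and the poles on $x_{ij}\in\Lambda$ cancel by symmetry. So $\kappa_k$ is entire, and for the same reasons it depends holomorphically on $\eta$ near $0$. It is therefore enough to check (W2) for generic $\eta$.

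First put $x_1=y-\eta$ and $x_2=y+\eta$. The factors $\epsilon_k$ remove the terms in which $1$ and $2$ lie in the same set, and $\mu(x_{21})=0$ removes those with $2\in I$, $1\in J$. In the remaining terms $1\in I$, $2\in J$ and $x_1=x_2-2\eta$. By Lemma \ref{weights}(c) the factor $R^\eta$ then no longer depends on $y$. Each such term contains $\mu(x_{32})$ or $\mu(x_{13})$, and so vanishes when $\rho(x_3-y)=0$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{string}:} We first show that the left side of (\ref{peel}) is divisible by $\prod_j\Pi_m(x_j-y)$.

Let $\eta$ be generic. The left side vanishes at $x_j=y\pm(m+1)\eta$, because $x_j$ then prolongs the string. The midpoints of consecutive entries of the string are the points $y+(m-2n)\eta$, $1\leq n\leq m-1$. By (W2) the left side also vanishes where $\rho(x_j-y-(m-2n)\eta)=0$. By (W1) it vanishes on all lattice translates of these hyperplanes. Since the zeros of $\Pi_m$ are simple, divisibility follows.

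Let $\eta=0$, so that $\Pi_m=\theta^2\rho^{m-1}$. As a function of its first $m$ arguments and $x_j$, the function $g$ is symmetric and vanishes on the diagonal. Differentiating along the diagonal and using the symmetry, we see that its first derivatives vanish there as well. This gives the factor $\theta(x_j-y)^2$. Next fix the $x_i$, and let $\rho(x_j-y_0)=0$. By (W2), $g$ vanishes whenever two of its first $m$ arguments equal $y_0$. So each monomial of its Taylor series at $(y_0,\dots,y_0)$ in these arguments involves at least $m-1$ of them. The left side of (\ref{peel}) is thus $O((y-y_0)^{m-1})$, which gives the factor $\rho(x_j-y)^{m-1}$.

In both cases the quotient $g'(y;x_1,\dots,x_{k-m})$ is entire. Now
$$\Pi_m(x-y)\Big/\prod_{\xi\in[y]_m}\rho(x-\xi)$$
has character $\chi$ in $x-y$. The values of $\rho$ at the differences within the string are nonzero constants. It follows from (W1) that $g'/\prod_{i<j}\rho(x_{ij})$ has character $\chi^{s+1}$ in each $x_j$, and character $\chi^{sm+k-m}$ in $y$. By Liouville's theorem $g'$ is independent of $y$, and it is zero if the latter character is nontrivial.

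Given any $x_1,\dots,x_{k-m}$, we can choose $y$ so that the product in (\ref{peel}) is nonzero. Hence $g'$ inherits from $g$ its symmetry, condition (W2), and its vanishing on strings of length $m+1$. \hfill$\Box$

\begin{thm}\label{parity}
Every $g\in\W^s_k$ satisfies $g(-x_1,\dots,-x_k)=g(x_1,\dots,x_k)$. The algebras $\W^0$ and $\W^1$ are commutative.
\end{thm}

\noindent{\bf Proof:} Write $\check g(x)=g(-x)$. Since $\rho$ is even, $g\mapsto\check g$ preserves $\W^s_k$. So it is enough to show that an odd element is zero. We use induction on $k$, for both values of $s$ at once, the case $k=0$ being trivial.

Suppose that $g\neq0$ is odd, and let $m\geq1$ be least with $g\in\W^s_k(m)$. Then the function $g'$ of (\ref{peel}) is not zero. The list $-[y]_m$ is a permutation of $[-y]_m$, and $\Pi_m$ is even, so $g'$ is odd. This contradicts the induction hypothesis.

Replacing $x$ by $-x$ in (\ref{shuffle}) turns $\mu(x_{ij})$ into $\mu(x_{ji})$. Thus $(g*h)\check{\ }=\check h*\check g$. Since $g$, $h$ and $g*h$ are all even, $g*h=h*g$. \hfill$\Box$

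\medskip
The elements $\epsilon_1$ and $\epsilon_2$ lie in different algebras, so the theorem does not assert that they commute. This agrees with the failure of $\{S_1,S_2\}=0$ found in \cite{BBS}.

\section{The Quantum Case}

Let $\eta$ be generic. Write $e_i$ for the standard basis of $\mathbb Z^N$, $e_I=\sum_{i\in I}e_i$, and $U_i=\widehat Y_{\{i\}}$. For $i\neq j$, the factor depending on $x_{ij}$ in the coefficient of $U_iU_j$ is
$$f_\eta(x_{ij})^{1/2}f_\eta(x_{ji}-2\eta)^{1/2}=f_\eta(x_{ij}).$$
Also $\mu(x)=\theta(x-2\eta)\theta(x+2\eta)f_\eta(x)$. Hence, for any function $\varphi$,
\begin{equation}
U_i\,\varphi(x)=\varphi(x+2\eta e_i)\,U_i,\qquad
\mu(x_{ij})^{-1}U_iU_j=\mu(x_{ji})^{-1}U_jU_i ,
\label{rel}
\end{equation}
and for $I=\{i_1<\dots<i_k\}$,
\begin{equation}
\widehat Y_I=\prod_{l<n}f_\eta(x_{i_l}-x_{i_n})^{-1}\,U_{i_1}\cdots U_{i_k}.
\label{YU}
\end{equation}
Only these relations are used to prove commutativity. They also hold for the operators $\widehat Y_I=\prod_{i\in I,\,j\notin I,\,i<j}f_\eta(x_{ij})\prod_{i\in I}T_i$, so the square roots may be avoided altogether if one prefers.

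To a word $i_1\dots i_k$ in the letters $1,\dots,N$ attach the points
$$\xi_n=x_{i_n}+2\eta\,\#\{l<n:\ i_l=i_n\}$$
and the operator
\begin{equation}
\prod_{l<n}\mu(\xi_l-\xi_n)^{-1}\;U_{i_1}\cdots U_{i_k}.
\label{V}
\end{equation}
This is well defined, since $\mu(-2n\eta)$ is finite and nonzero for $n\geq1$. By (\ref{rel}) it is unchanged when two adjacent, distinct letters are exchanged. It therefore depends only on the vector $m=(m_1,\dots,m_N)$ of multiplicities of the letters, and we denote it by $V_m$. Let $x[m]$ be the set of the points $\xi_n$. It is the union of the strings $x_i,\,x_i+2\eta,\,\dots,\,x_i+2(m_i-1)\eta$. For $g\in\W_k^s$ put
\begin{equation}
D(g)=\sum_{m_1+\dots+m_N=k}g(x[m])\,V_m .
\label{D}
\end{equation}

\begin{lem}\label{rep}
We have $D(g*h)=D(g)D(h)$, $D(\epsilon_k)=\widehat S_k$ and $D(\kappa_k)=\widehat K_k$.
\end{lem}

\noindent{\bf Proof:} Let $x'=x+2\eta m$, so that $x[m+n]=x[m]\sqcup x'[n]$. Concatenating two words gives
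\begin{equation}
V_mV_n=\prod_{\xi\in x[m],\ \xi'\in x'[n]}\mu(\xi-\xi')\;V_{m+n}.
\label{VV}
\end{equation}
Now evaluate (\ref{shuffle}) on a set $x[l]$, with $x$ in general position. All the factors are finite. Since $\mu(2\eta)=0$, a term can survive only if its first set meets every string in an initial segment. The surviving decompositions are thus $x[m]\sqcup x'[n]$ with $m+n=l$. Comparing with (\ref{VV}) gives $D(g*h)=D(g)D(h)$.

The value $\epsilon_k(x[m])$ is zero unless $m=e_I$ for some $I$, and $\epsilon_k(x_I)V_{e_I}=\widehat Y_I$ by (\ref{YU}). So $D(\epsilon_k)=\widehat S_k$.

The same argument applies to (\ref{kappa}). The extra factor $R^\eta$ is finite on $x[l]$, because $\gamma\notin2\eta\mathbb Z+\Lambda$. We obtain
$$D(\kappa_k)=\sum_{|I|=|J|=k}R^\eta\big(x_I\,\big|\,(x+2\eta e_I)_J-2\eta\big)\,\widehat Y_I\widehat Y_J .$$
For $j\in I\cap J$ the entry $x_j$ occurs in both lists, and may be deleted by Lemma \ref{weights}(c). What remains is (\ref{SKhat}). \hfill$\Box$

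\medskip
For $s\in\mathbb Z/2\mathbb Z$ put
\begin{equation}
g^s_k=\kappa_k\quad\text{if }k\equiv s\pmod2,\qquad g^s_k=\epsilon_k\quad\text{otherwise}.
\label{gens}
\end{equation}
By Lemma \ref{closed} all the $g^s_k$ lie in $\W^s$.

\medskip
\noindent{\bf Proof of Theorem \ref{quantum}:} The two lists are $D(g^s_1),\dots,D(g^s_N)$ for $s=0$ and $s=1$. Each is commutative by Theorem \ref{parity} and Lemma \ref{rep}.

Order the monomials $T^m=\prod T_i^{m_i}$ lexicographically. The leading terms of $\widehat S_k$ and $\widehat K_k$ are $\widehat Y_{\{1,\dots,k\}}$ and its square. Their exponents are
\begin{equation}
e_1+\dots+e_k\qquad\text{and}\qquad 2(e_1+\dots+e_k).
\label{lead}
\end{equation}
Leading exponents add under multiplication. So distinct monomials in the members of a list have distinct leading exponents, and the members are algebraically independent.

The operator $\widehat S_N=T_1\cdots T_N$ commutes with all our operators, since their coefficients depend only on the differences $x_{ij}$. For even $N$ both $\widehat S_1$ and $\widehat S_{N-1}$ are in the first list. Hence $\widehat H$ and $\widehat P$ commute with that list and with each other. The relations with $B$ follow from $[T_i^{\pm1},B]=\mp2\eta\,T_i^{\pm1}$. \hfill$\Box$

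\medskip
When $\tau$ and $\eta$ are purely imaginary and $(a,b)=(3,4)$, the operators are formally self-adjoint with respect to Lebesgue measure. For $\widehat Y_I$ this holds because $f_\eta(x-\eta)>0$ for real $x$. The uniqueness in Lemma \ref{weights} gives
$$\overline{R^\eta(\bar x\,|\,\bar w)}=R^{-\eta}(x\,|\,w)=R^\eta(w\,|\,x).$$
The weight in (\ref{SKhat}) commutes with $\widehat Y_I\widehat Y_J$, which shifts all of its arguments equally. Taking the formal adjoint therefore exchanges the terms $(I,J)$ and $(J,I)$ of $\widehat K_k$. We do not consider the spectral theory of these operators here.

\section{The Classical Case}

\noindent{\bf Proof of Theorem \ref{classical}:} Fix a point at which all the $f(x_{ij})$ are finite and nonzero. Near this point and for small $\eta$, take the square roots in (\ref{Yhat}) close to $F(x_{ij})$. The coefficients of $\widehat S_k$ and $\widehat K_k$ are then holomorphic in $(x,\eta)$. By Lemma \ref{weights}, putting $\eta=0$ and replacing $T_i$ by $e^{p_i}$ turns these operators into $S_k$ and $K_k$. For such coefficients $\varphi,\psi$,
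$$[\varphi T^m,\psi T^n]=\Big(2\eta\,(\varphi\;m\cdot\nabla\psi-\psi\;n\cdot\nabla\varphi)+O(\eta^2)\Big)\,T^{m+n},$$
while
$$\{\varphi e^{m\cdot p},\psi e^{n\cdot p}\}=-(\varphi\;m\cdot\nabla\psi-\psi\;n\cdot\nabla\varphi)\,e^{(m+n)\cdot p}.$$
Dividing the commutators of Theorem \ref{quantum} by $\eta$, and letting $\eta\to0$ through generic values, shows that each list (\ref{lists}) is in involution.

Let $C_1,\dots,C_N$ be one of the lists, and let $\varphi_ke^{m^{(k)}\cdot p}$ be the leading term of $C_k$. The exponents $m^{(k)}$ are given by (\ref{lead}). In the determinant $\det(\partial C_k/\partial p_j)$ the coefficient of $\exp(\sum_km^{(k)}\cdot p)$ is
$$\varphi_1\cdots\varphi_N\,\det\big(m^{(k)}_j\big)\neq0 .$$
So the $C_k$ are independent on a dense open set. Finally, for even $N$, (\ref{lightcone}) expresses $H$ and $P$ in terms of $S_1$, $S_{N-1}$ and $S_N=K_N^{1/2}$. \hfill$\Box$

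\medskip
\noindent{\bf Proof of Corollary \ref{main}:} Rescaling $x$ or $f$ does not affect integrability. The case $\alpha\wp+\beta$ and its degenerations is in \cite{RS,R}. The case (\ref{f}) is Theorem \ref{classical}, where for even $N\geq4$ we may replace $S_1$ by $H$ in the first list. Up to complex rescaling, the degenerations of (\ref{f}) are $1/x^2$, $1/\sin^2x$ and $\cos x/\sin^2x$. The first two are of Ruijsenaars--Schneider type.

For the third, take $(a,b,c)=(2,3,4)$ and let $q=e^{i\pi\tau}\to0$. Then $2q^{1/4}f$ tends to $\cos x/\sin^2x$, and
$$R(x\,|\,w)\ \longrightarrow\ \frac{\prod_{i<j}\cos(x_i-x_j)\cos(w_i-w_j)}{\prod_{i,j}\cos(x_i-w_j)} .$$
The convergence is locally uniform, so the Poisson brackets still vanish in the limit. The leading exponents are unchanged, so independence persists. \hfill$\Box$

\medskip
The same limit can be taken in Theorem \ref{quantum} for $\eta\notin\pi\mathbb Q$, since $t(x)\to\sin x/\sin(x-\gamma)$ and $\phi_j(x)\to\sin\gamma/\sin(\gamma-x)$. The substitution $x\mapsto ix$ then gives the results for $\cosh x/\sinh^2x$.

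The case $f=\dn/\sn^2$ has a particularly good real form. Take $(a,b)=(3,4)$ with $\tau$ purely imaginary. Then $f$ is bounded below by a positive constant on the real axis, and tends to infinity at the points of $\pi\mathbb Z$. The functions (\ref{SK}) are real and analytic on the phase space of $N$ distinct particles on the circle $\mathbb R/\pi\mathbb Z$, and $H$ is a proper function there. For even $N$, every regular level set of the first list is therefore a finite union of Liouville tori.

We next show that the construction yields no further integrals, in the sense that the $g^s_k$ generate $\W^s$. When $\eta=0$ the role of $D$ is played by
\begin{equation}
D_0(g)=\frac1{k!}\sum_{i_1,\dots,i_k=1}^N
\frac{g(x_{i_1},\dots,x_{i_k})}{\prod_{l<n}\rho(x_{i_l}-x_{i_n})}\;u_{i_1}\cdots u_{i_k}.
\label{D0}
\end{equation}
Here $\mu=\rho$ and $Y_I=\prod_{i\in I}u_i\big/\prod_{i<j;\ i,j\in I}f(x_{ij})$. Direct substitution therefore gives $D_0(g*h)=D_0(g)D_0(h)$, $D_0(\epsilon_k)=S_k$ and $D_0(\kappa_k)=K_k$. The last two are zero when $k>N$.

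\begin{thm}\label{structure}
If $\eta$ is generic or zero, $\W^s$ is the polynomial ring on the elements $g^s_1,g^s_2,\dots$ of (\ref{gens}). In particular the generators of $\W^0$ have degrees $1,3,4,5,7,8,\dots$, one for each positive integer not congruent to $2$ modulo $4$.
\end{thm}

\noindent{\bf Proof:} The map $g\mapsto g'$ of Lemma \ref{string} embeds $\W^s_k(m)/\W^s_k(m-1)$ in $\W^{s+1}_{k-m}(m)$, and this quotient is zero unless $sm+k-m$ is even. Iterating, we find that $\dim\W^s_k$ is at most the number of partitions $m_1\geq m_2\geq\dots$ of $k$ for which
$$(s+i-1)\,m_i+m_{i+1}+m_{i+2}+\cdots\quad\text{is even for all }i\geq1 .$$
This says that $m_i+m_{i+1}+\cdots$ is even for every $i\equiv s\pmod 2$. Equivalently, $m_i-m_{i+1}$ is even for every such $i$.

Apply $D$ or $D_0$, with $N\geq k$, to the monomials of degree $k$ in the $g^s_i$. By (\ref{lead}), their leading exponents run through exactly these partitions, each occurring once. So the monomials are linearly independent, and by the bound on the dimension they form a basis. \hfill$\Box$

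\section{A Lax Pair}

Let $z$ be a spectral parameter. For $d\in\{1,a,b\}$ put
$$\Phi_d(x)=\frac{\theta'(0)\,\theta_d(x+z)}{\theta(z)\,\theta_d(x)},\qquad
E_d(x)=\frac{\theta_d'(x)}{\theta_d(x)},\qquad
\alpha^d_i=\sum_{l\neq i}u_l\,E_d(x_{il}).$$
For $d\in\{a,b\}$ define the $N\times N$ matrices
\begin{equation}
L^d_{ij}=\Phi_d(x_{ij})\,u_j,\qquad
M^d_{ij}=\begin{cases}\Phi_1(x_{ij})\,u_j,& i\neq j,\\[2pt] u_iE_1(z)+\alpha^d_i-\alpha^1_i,& i=j.\end{cases}
\label{LM}
\end{equation}
Let $L=L^aL^b$, and write $\det(1+\lambda L)=\sum_k\lambda^kQ_k(z)$.

\begin{thm}\label{lax}
The flow (\ref{eom}) satisfies $\dot L=[M^a,L]$. For every $z\notin\Lambda$, each $Q_k(z)$ is a polynomial in the members of the first list (\ref{lists}). So the $Q_k(z)$ are in involution, and for even $N$ they commute with $H$ and $P$. For $z$ in general position, $Q_1(z),\dots,Q_N(z)$ are functionally independent.
\end{thm}

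\noindent{\bf Proof:} In Appendix A we verify that
\begin{equation}
\dot L^a=M^aL^a-L^aM^b,\qquad \dot L^b=M^bL^b-L^bM^a .
\label{zs}
\end{equation}
The Lax equation follows. By the Cauchy--Binet formula, $Q_k(z)=D_0(q_k)$, where
$$q_k=\prod_{1\leq i<j\leq2k}\rho(x_{ij})\ \sum_{I,J}\det\big(\Phi_a(x_{ij})\big)_{i\in I,\,j\in J}\;\det\big(\Phi_b(x_{ji})\big)_{j\in J,\,i\in I}$$
and the sum is over $\{1,\dots,2k\}=I\sqcup J$ with $|I|=|J|=k$. We claim that $q_k\in\W^0_{2k}$, with $\eta=0$.

The function $q_k$ is symmetric. Since $\Phi_a$ and $\Phi_b$ have the same multipliers, the product of the two determinants is elliptic in every variable. This is (W1). The factors $\rho(x_{ij})$ with $i\in I$, $j\in J$ clear the poles of the determinants. So each term is an entire function times the product of the $\rho(x_{ij})$ over pairs within $I$ and pairs within $J$, and this entire function vanishes when two variables of the same set coincide. Now let $x_1=x_2$ and $\rho(x_{31})=0$. Two of the indices $1,2,3$ lie in the same set, so every term vanishes. This is (W2), and the claim follows. By Theorem \ref{structure}, $Q_k(z)$ is a polynomial in $S_1,K_2,S_3,\dots$.

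The leading term of $Q_k(z)$ is $(u_1\cdots u_k)^2$ times the determinants of $(\Phi_a(x_{ij}))_{i,j\leq k}$ and $(\Phi_b(x_{ij}))_{i,j\leq k}$. Frobenius' formula \cite{Fr} states that
$$\det\big(\Phi_1(x_i-w_j)\big)_{i,j\leq k}=\theta'(0)^k\,\frac{\theta\big(z+\sum_i(x_i-w_i)\big)}{\theta(z)}\,
\frac{\prod_{i<j}\theta(x_i-x_j)\,\theta(w_j-w_i)}{\prod_{i,j}\theta(x_i-w_j)} .$$
The function $\Phi_d(x)$ is a nonzero constant multiple of $\Phi_1(x+\omega_d)$. Taking $w_j=x_j-\omega_d$, we see that the two determinants are not identically zero when $z$ is in general position. Independence then follows as in the proof of Theorem \ref{classical}. \hfill$\Box$

\appendix
\renewcommand{\thesection}{Appendix~\Alph{section}}
\renewcommand{\theequation}{A.\arabic{equation}}
\section{}

Here we verify (\ref{zs}). By symmetry it is enough to treat $L^a$. We need the identities
\begin{align}
\Phi_a'(x)&=\Phi_a(x)\big(E_a(x+z)-E_a(x)\big),\label{A1}\\
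\Phi_a(x)\,\Phi_1(y)&=\Phi_a(x+y)\big(E_a(x)+E_1(y)+E_1(z)-E_a(x+y+z)\big).\label{A2}
\end{align}
The first is immediate. For the second, both $\Phi_a(x)\Phi_1(y)/\Phi_a(x+y)$ and the last bracket are elliptic functions of $z$. They have simple poles with residue $1$ at $z=0$ and residue $-1$ at $z=\omega_a-x-y$, and the same constant term at $z=0$. Hence they are equal.

Since $f'/f=E_a+E_b-2E_1$, equation (\ref{eom}) reads $\dot u_j/u_j=2\alpha^1_j-\alpha^a_j-\alpha^b_j$. With (\ref{A1}) this gives
\begin{equation}
\dot L^a_{ij}=L^a_{ij}\Big((u_i-u_j)\big(E_a(x_{ij}+z)-E_a(x_{ij})\big)+2\alpha^1_j-\alpha^a_j-\alpha^b_j\Big).
\label{A3}
\end{equation}
Let $X$ be the common off-diagonal part of $M^a$ and $M^b$, and put $Z=E_1(z)-E_a(x_{ij}+z)$. The functions $E_d$ are odd and $E_a(0)=0$, so (\ref{A2}) gives
\begin{align*}
(L^aX)_{ij}&=L^a_{ij}\big(\alpha^a_i-u_jE_a(x_{ij})-\alpha^1_j+(S_1-u_j)Z\big),\\
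(XL^a)_{ij}&=L^a_{ij}\big(\alpha^1_i-\alpha^a_j-u_iE_a(x_{ij})+(S_1-u_i)Z\big).
\end{align*}
Combining these with (\ref{A3}), we obtain
$$(\dot L^a+L^aX-XL^a)_{ij}=L^a_{ij}\big((u_i-u_j)E_1(z)+\alpha^a_i-\alpha^1_i-\alpha^b_j+\alpha^1_j\big)=M^a_{ii}L^a_{ij}-L^a_{ij}M^b_{jj}.$$
This is the first equation of (\ref{zs}).

\begin{thebibliography}{99}

\bibitem{AH} G. Arutyunov and L. Hardi, \emph{Elliptic spin Ruijsenaars--Schneider integrable models from 5d $\mathcal N=1$ gauge theories}, arXiv:2608.17837.

\bibitem{BBS} H. W. Braden and J. G. B. Byatt-Smith, \emph{Mechanical systems with Poincar\'e invariance}, arXiv:nlin/0110014.

\bibitem{BSB} J. G. B. Byatt-Smith and H. W. Braden, \emph{Functional equations and Poincar\'e invariant mechanical systems}, arXiv:math-ph/0110012.

\bibitem{BSB2} J. G. B. Byatt-Smith and H. W. Braden, \emph{On a functional equation of Ruijsenaars}, arXiv:nlin/0201014.

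\bibitem{FHHSY} B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi and S. Yanagida, \emph{A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials}, J. Math. Phys. {\bf 50}, 095215 (2009).

\bibitem{FO1} B. Feigin and A. Odesskii, \emph{A family of elliptic algebras}, Internat. Math. Res. Notices, no. 11, 531--539 (1997).

\bibitem{FO2} B. Feigin and A. Odesskii, \emph{Elliptic deformations of current algebras and their representations by difference operators}, Funct. Anal. Appl. {\bf 31}, 193--203 (1997).

\bibitem{Fr} G. Frobenius, \emph{\"Uber die elliptischen Functionen zweiter Art}, J. Reine Angew. Math. {\bf 93}, 53--68 (1882).

\bibitem{PRS} S. Pakuliak, V. Rubtsov and A. Silantyev, \emph{SOS model partition function and the elliptic weight functions}, J. Phys. A {\bf 41}, 295204 (2008).

\bibitem{Ro} H. Rosengren, \emph{An Izergin--Korepin-type identity for the 8VSOS model, with applications to alternating sign matrices}, Adv. Appl. Math. {\bf 43}, 137--155 (2009).

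\bibitem{R} S. N. M. Ruijsenaars, \emph{Complete integrability of relativistic Calogero--Moser systems and elliptic function identities}, Commun. Math. Phys. {\bf 110}, 191--213 (1987).

\bibitem{RS} S. N. M. Ruijsenaars and H. Schneider, \emph{A new class of integrable systems and its relation to solitons}, Ann. Phys. (NY) {\bf 170}, 370--405 (1986).

\bibitem{TV} V. Tarasov and A. Varchenko, \emph{Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic quantum groups}, Ast\'erisque {\bf 246} (1997).

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, Cambridge University Press, 1927.

\bibitem{ZZ} A. Zabrodin and A. Zotov, \emph{Field analogue of the Ruijsenaars--Schneider model}, JHEP {\bf 07}, 023 (2022).

\end{thebibliography}

\end{document}
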